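\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\circled}[1]{\textcircled{\small #1}}

\title{A Deterministic Polynomial-Space Algorithm for\\
$k$-Internal Out-Branching without Color Coding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gutin, Reidl, Wahlstr\"om and Zehavi showed that {\sc $k$-Internal
Out-Branching} can be solved deterministically in time $\OO^*(3.86^k)$ with
polynomial space, and in time $\OO^*(3.41^k)$ with exponential space.
(Here $\OO^*$ omits polynomial factors.) Their algorithms rest on color coding
and on a space-efficient construction of splitters. We give a short proof of
both bounds by a single deterministic algorithm that takes time
$\OO^*(3.37^k)$ and polynomial space. For each choice of root, the algorithm
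evaluates one explicit sum of determinants. The proof uses a maximum matching,
the Matrix Tree Theorem, and the linearity of the determinant in its rows and
columns. No hash families are needed.
\end{abstract}

\section{Introduction}\label{sec:intro}

In this paper, we replace color coding by exact counting in the design of a
deterministic polynomial-space algorithm for {\sc $k$-Internal Out-Branching}
($k$-IOB). The resulting proof is short, and the running time improves as
well. We begin with the problem and the work that leads up to ours.

An \emph{out-branching} of a digraph is a spanning tree whose arcs all point
away from one vertex, the \emph{root}. Its vertices of out-degree zero are
\emph{leaves}, and the others are \emph{internal}.

\begin{center}
\fbox{\begin{tabular}{ll}
\multicolumn{2}{l}{{\sc $k$-Internal Out-Branching}}\\[2pt]
\emph{Input:} & A digraph $D$ and an integer parameter $k$.\\
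\emph{Problem:} & Is there an out-branching of $D$ with at least $k$ internal vertices?
\end{tabular}}
\end{center}

Prieto and Sloper~\cite{PS}, for undirected graphs, and Gutin, Razgon and
Kim~\cite{GRK}, for digraphs, proved fixed-parameter tractability. Both
exploited the fact that a hard instance has a vertex cover of size $O(k)$.
Bj\"orklund, Kaski and Koutis~\cite{BKK} later used the Matrix Tree Theorem to
turn $k$-IOB into the search for a monomial with $k$ distinct variables, which
gave a randomized $\OO^*(2^k)$-time algorithm.

Gutin, Reidl, Wahlstr\"om and Zehavi~\cite{GRWZ} made this search
deterministic, in time $\OO^*(3.86^k)$ and polynomial space. They locate most
of the internal vertices with a maximum matching, and the rest by color coding.
The second task is the laborious one. It requires enumerating perfect hash
families of nearly optimal size in polynomial space, for which they rework the
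construction of Naor, Schulman and Srinivasan~\cite{NSS} with $k$-wise
independent spaces, a greedy selection, and two rounds of composition. A second
algorithm, which adds trimmed M\"obius inversion~\cite{BHKK}, reaches
$\OO^*(3.41^k)$ with exponential space.

Subsequent improvements, by Brand~\cite{Brand} and by Brand and
Pratt~\cite{BP}, use exponential space; see Table~\ref{tab:known}. So does
Nederlof's deterministic $\OO^*(2^{k+o(k)})$-time algorithm for
{\sc $k$-Path} and related problems~\cite{Nederlof}. Pratt's algorithms for
multilinear monomials via Waring rank~\cite{Pratt} can work in polynomial
space, but their bases exceed~$4$. To our knowledge, $\OO^*(3.86^k)$ has
remained the best deterministic bound for $k$-IOB in polynomial space.

\begin{table}[ht]
\centering
\begin{tabular}{llll}
\toprule
Reference & Det./Rand. & Space & Time $\OO^*(\cdot)$\\
\midrule
Zehavi~\cite{Zehavi} & \emph{det} & \emph{exp} & $5.139^k$\\
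Bj\"orklund et al.~\cite{BKK} & \emph{rand} & \emph{poly} & $2^k$\\
Gutin et al.~\cite{GRWZ} & \emph{det} & \emph{poly} & $3.86^k$\\
 & \emph{det} & \emph{exp} & $3.41^k$\\
Brand~\cite{Brand} & \emph{det} & \emph{exp} & $3.19^k$\\
Brand and Pratt~\cite{BP} & \emph{det} & \emph{exp} & $2.62^k$\\
\midrule
This paper & \emph{det} & \emph{poly} & $3.37^k$\\
\bottomrule
\end{tabular}
\caption{Selected algorithms for $k$-IOB.}\label{tab:known}
\end{table}

\paragraph{Our contribution}
We solve $k$-IOB deterministically in time $\OO^*(3.37^k)$ and polynomial
space (Theorem~\ref{thm:main}). This implies both $k$-IOB theorems
of~\cite{GRWZ}. Two observations make color coding unnecessary.
\begin{itemize}
\item There may be many unmatched vertices, but all their out-arcs lead into
the matching. We can therefore apply inclusion-exclusion to the few
\emph{heads} of these arcs instead of their many tails.
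\item In each term of this inclusion-exclusion, the unmatched vertices choose
their children independently, and each choice affects one row of a matrix.
The sum over all choices is then a single determinant.
\end{itemize}

Several ingredients come from earlier work. From~\cite{GRWZ} we take the use of
a maximum matching, the exchange argument of Lemma~\ref{lem:matching}(i), and
the idea of sharing evaluations among all guesses of which matching arcs have
two internal ends. Inclusion-exclusion over Kirchhoff matrices with deleted
out-arcs appears in~\cite{BKK}. Sieving only outside an independent set, and
leaving that set to a determinant, is a theme of randomized Hamiltonicity
algorithms~\cite{Bjorklund,BKK,ACDK}. Our sieve on heads is modeled on Ryser's
formula for the permanent~\cite{Ryser}. The step that we have not seen
elsewhere is the exact counting identity of Lemma~\ref{lem:sieve}.

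Section~\ref{sec:prelims} fixes notation. Section~\ref{sec:approach} outlines
the algorithm and proves the counting identity. Section~\ref{sec:iob} proves
the theorem, and Section~\ref{sec:discussion} closes with an open question.

\section{Preliminaries}\label{sec:prelims}

Let $D=(V,A)$ be a digraph on $n$ vertices. Loops and parallel arcs do not
affect the problem, so we exclude them; opposite arcs are allowed. The
algorithm tries each vertex as the root. We therefore fix a root $r$
throughout, \emph{delete all arcs entering $r$}, and write $\BB(D)$ for the set
of out-branchings rooted at $r$. The out-degree of $v$ in an out-branching $B$
is $d^+_B(v)$. A \emph{matching} is a set $M$ of pairwise vertex-disjoint arcs,
and $V(M)$ is the set of their ends. A maximum matching can be found in
polynomial time~\cite{Edmonds}.

\paragraph{Polynomials and determinants}
We write $[m]P$ for the coefficient of the monomial $m$ in the polynomial $P$.
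Rows and columns of matrices are indexed by vertices, and $e_v$ is the unit
column vector of $v$. For $S\subseteq V$, let $E_S$ be the diagonal matrix with
ones on $S$ and zeros elsewhere. Let $Q_{\bar R}$ be the matrix $Q$ without the
rows and columns in $R$. Linearity in each column of $S$ gives the standard
expansion
\begin{equation}\label{eq:minors}
  \det(Q-zE_S)=\sum_{R\subseteq S}(-z)^{|R|}\det Q_{\bar R}.
\end{equation}

\paragraph{Matrix Tree Theorem}
The \emph{Kirchhoff matrix} $K(D)$ is the $V\times V$ matrix whose column $r$
is $e_r$ and whose column $b$, for $b\ne r$, is $\sum_{ab\in A}(e_b-e_a)$.

\begin{theorem}[Tutte~\cite{Tutte}]\label{thm:mtt}
$\det K(D)=|\BB(D)|$.
\end{theorem}

\noindent
The usual statement deletes row and column $r$. Expanding along column $r$
shows that the determinant is the same.

\section{Our Approach}\label{sec:approach}

The algorithm has four steps.

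\begin{itemize}
\item[\circled{1}] \textbf{Matching.}
A maximum matching of size $t$ supplies $t$ internal vertices, one on each of
its arcs. It remains to find $k-t$ more.

\item[\circled{2}] \textbf{Weighting.}
Give each out-branching a non-negative weight, so that the total weight is
positive exactly when a solution exists.

\item[\circled{3}] \textbf{Sieving.}
Write the total weight as a sum over determinants. Ordinary
inclusion-exclusion handles the matched vertices and a few exceptional ones.
Lemma~\ref{lem:sieve} handles all others.

\item[\circled{4}] \textbf{Truncation.}
Skip the terms that vanish for reasons of degree, and add up the rest one at a
time.
\end{itemize}

We now prove the identity behind Step~\circled{3}. Let $J,Y\subseteq V$ be
disjoint sets such that every arc with its tail in $J$ has its head in $Y$. We
think of $J$ as large and $Y$ as small. The polynomial
\[
  P_D(s)=\sum_{B\in\BB(D)}\ \prod_{v\in J}\bigl(1+s\,d^+_B(v)\bigr)
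\]
keeps track of the internal vertices in $J$: the degree of each summand is
their number. Let $K=K(D)$, and let $K_v$ be its row $v$. For $R\subseteq Y$,
define $H_R(D)$ by taking $K+zE_Y$, replacing the row of each $v\in J$ by
\begin{equation}\label{eq:row}
  K_v+x\sum_{vb\in A,\ b\notin R}\bigl(K_v-z\,e_b^{\mathsf T}\bigr),
\end{equation}
and deleting the rows and columns in $R$. Here $x$ and $z$ are indeterminates.

\begin{lemma}[Sieving on heads]\label{lem:sieve}
For every $j\ge0$,
\[
  [s^j]\,P_D(s)=[x^jz^j]\sum_{R\subseteq Y}(-z)^{|R|}\det H_R(D).
\]
\end{lemma}

\begin{proof}
A \emph{selection} is a set $F\subseteq A$ of arcs whose tails are distinct and
lie in $J$. Let $h(F)\subseteq Y$ be its set of heads, let
$N_F=\sum_{vb\in F}e_ve_b^{\mathsf T}$ be its adjacency matrix, and let
$\beta(F)$ be the number of $B\in\BB(D)$ that contain $F$. Expanding the product
in $P_D$ shows that $[s^j]P_D$ is the sum of $\beta(F)$ over all selections of
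size $j$. We claim that
\begin{equation}\label{eq:beta}
  \beta(F)=[z^{|F|}]\det\bigl(K+zE_{h(F)}-zN_F\bigr).
\end{equation}
Only the columns in $h(F)$ involve $z$, and they do so linearly. If two arcs of
$F$ share a head, then the determinant has degree at most $|h(F)|<|F|$, and no
out-branching contains $F$. Both sides are then zero. Otherwise the right side
is the determinant of $K$ with column $b$ replaced by $e_b-e_v$ for each
$vb\in F$. This is the Kirchhoff matrix of the digraph obtained by deleting
every arc outside $F$ that enters $h(F)$. The out-branchings of that digraph
are those of $D$ that contain $F$, so \eqref{eq:beta} follows from
Theorem~\ref{thm:mtt}.

Hence $[s^j]P_D$ is the coefficient of $x^jz^j$ in
$\sum_F x^{|F|}\det(K+zE_{h(F)}-zN_F)$, where $F$ ranges over all selections.
Write $E_{h(F)}=E_Y-E_{Y\setminus h(F)}$ and apply \eqref{eq:minors}. The sum
becomes
\[
  \sum_{R\subseteq Y}(-z)^{|R|}
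  \sum_{F:\ h(F)\cap R=\emptyset}x^{|F|}\det\bigl(K+zE_Y-zN_F\bigr)_{\bar R}.
\]
In the inner sum, each $v\in J$ independently chooses either no arc or one arc
$vb$ with $b\notin R$. The choice affects only row $v$, which is not deleted
because $v\notin Y$. Choosing no arc gives the row $K_v$. Choosing $vb$ gives
the row $K_v-ze_b^{\mathsf T}$ and a factor $x$. By linearity in each row, the
inner sum is the determinant in which row $v$ is the weighted sum
\eqref{eq:row} of these options. That determinant is $\det H_R(D)$.
\end{proof}

\section{$k$-Internal Out-Branching}\label{sec:iob}

Let $M$ be a maximum matching in $D$, and let $t=|M|$. Call an out-branching
\emph{good} if every arc of $M$ has at least one end that is internal in it.
Let $W$ be the set of unmatched vertices that have arcs to both ends of some
arc of $M$. Let $J$ be the set of all other unmatched vertices, and let $Y$ be
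the set of heads of arcs leaving vertices of $J$. Thus $V$ is partitioned into
$V(M)$, $W$ and $J$.

\begin{lemma}\label{lem:matching}
\leavevmode
\begin{itemize}
\item[(i)] For every $B\in\BB(D)$, some good member of $\BB(D)$ has at least as
many internal vertices as $B$.
\item[(ii)] $Y\subseteq V(M)$ and $|W|+|Y|\le t$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Suppose that both ends of $uv\in M$ are leaves of $B$. No arc enters $r$,
so $v$ has a parent $p$, and $p\ne u$. Replace $pv$ by $uv$. Since $v$ is a
leaf, the result lies in $\BB(D)$. The vertex $u$ becomes internal and only $p$
can become a leaf, so the number of internal vertices does not drop. As
$pv\notin M$, the number of arcs of $M$ in the out-branching grows. After at
most $t$ such exchanges it is good.

(ii) No arc joins two unmatched vertices, so $Y\subseteq V(M)$. Charge each
vertex of $Y$ to the arc of $M$ containing it. Charge each $w\in W$ to one arc
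of $M$ both of whose ends are out-neighbors of $w$. Suppose that $uv\in M$ is
charged twice. Then there are arcs $au$ and $a'v$ with $a,a'$ unmatched and
\emph{distinct}. Indeed, if both charges come from $W$, take those two
vertices. If one does, take it together with an in-neighbor in $J$ of the end
that lies in $Y$. If neither does, take in-neighbors of $u$ and $v$ in $J$;
these differ by the definition of $W$. Replacing $uv$ by $au$ and $a'v$
enlarges $M$, a contradiction.
\end{proof}

We are ready for the main result.

\begin{theorem}\label{thm:main}
{\sc $k$-Internal Out-Branching} can be solved by a deterministic algorithm in
time $\OO^*(3.37^k)$ and polynomial space.
\end{theorem}

\begin{proof}
It suffices to treat one root $r$. We may assume that $\BB(D)\neq\emptyset$,
which Theorem~\ref{thm:mtt} lets us test.

\smallskip\noindent\circled{1}:
Compute $M$, $W$, $J$ and $Y$. A good out-branching exists by
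Lemma~\ref{lem:matching}(i), and it has at least $t$ internal vertices. So we
accept if $t\ge k$. Otherwise let $q=k-t$.

\smallskip\noindent\circled{2}:
For $B\in\BB(D)$, let $\ell_v=1$ if $v$ is a leaf of $B$ and $\ell_v=0$
otherwise. Define
\[
  \omega_B(s)=
  \prod_{uv\in M}\bigl(1-\ell_u\ell_v+s(1-\ell_u)(1-\ell_v)\bigr)
  \prod_{w\in W}\bigl(1+s(1-\ell_w)\bigr)
  \prod_{v\in J}\bigl(1+s\,d^+_B(v)\bigr).
\]
An arc of $M$ contributes $0$, $1$ or $1+s$ according as it has zero, one or two
internal ends. So $\omega_B=0$ unless $B$ is good. If $B$ is good and has $i$
internal vertices, then $\omega_B$ is a product of exactly $i-t$ factors of the
form $1+as$ with $a>0$. Thus $[s^q]\omega_B$ is never negative, and it is
positive exactly when $B$ is good and $i\ge k$. By
Lemma~\ref{lem:matching}(i), a solution rooted at $r$ exists if and only if
\[
  \Omega:=[s^q]\sum_{B\in\BB(D)}\omega_B(s)>0 .
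\]

\noindent\circled{3}:
The factors of $\omega_B$ for $uv\in M$ and for $w\in W$ are, respectively,
\[
  (1+s)-s\ell_u-s\ell_v+(s-1)\ell_u\ell_v
  \qquad\text{and}\qquad
  (1+s)-s\ell_w .
\]
Put $X=V(M)\cup W$. Multiplying out, the product of all these factors is
$\sum_{L\subseteq X}c_L(s)\prod_{v\in L}\ell_v$, where $c_L(s)$ is the product of
\begin{itemize}
\item $1+s$, $-s$ or $s-1$ for each arc of $M$ with zero, one or two ends in
$L$, respectively;
\item $1+s$ for each vertex of $W\setminus L$, and $-s$ for each vertex of
$W\cap L$.
\end{itemize}
Let $D_L$ be $D$ without the arcs whose tails lie in $L$. Then
$\prod_{v\in L}\ell_v$ is the indicator of $B\in\BB(D_L)$, and so
$\sum_B\omega_B(s)=\sum_{L\subseteq X}c_L(s)P_{D_L}(s)$. By
Lemma~\ref{lem:matching}(ii), $J$ and $Y$ are disjoint, so
Lemma~\ref{lem:sieve} applies to every $D_L$ with these two sets. Each monomial
of $c_L(xz)$ has equal degrees in $x$ and $z$. We conclude that
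\begin{equation}\label{eq:main}
  \Omega=\sum_{L\subseteq X}\ \sum_{R\subseteq Y}
  [x^qz^q]\Bigl(c_L(xz)\,(-z)^{|R|}\det H_R(D_L)\Bigr).
\end{equation}

\noindent\circled{4}:
For a pair $(L,R)$, let $S\subseteq M\cup W\cup Y$ consist of the arcs of $M$
with exactly one end in $L$, the vertices of $W\cap L$, and the vertices of
$R$. Each element of $S$ contributes a factor $z$ to $c_L(xz)(-z)^{|R|}$.
Hence the term of $(L,R)$ in \eqref{eq:main} is zero unless $|S|\le q$.

Each set $S$ arises from exactly $2^t$ pairs. It determines $R$ and $W\cap L$,
and leaves two options for every arc of $M$: $L$ contains one end or the other
if the arc is in $S$, and both ends or neither if it is not. The algorithm
runs through the sets $S$ of size at most $q$ and, for each, through a $t$-bit
counter. It adds up the corresponding terms of \eqref{eq:main} and accepts if
the sum is positive.

\smallskip
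It remains to bound time and space. By Lemma~\ref{lem:matching}(ii), the set
$M\cup W\cup Y$ has at most $2t$ elements. For $0<\xi\le1$, the number of terms
evaluated is therefore at most
\[
  2^t\sum_{i=0}^{q}\binom{2t}{i}
  \le 2^t\,\xi^{-q}(1+\xi)^{2t}
  =\xi^{-k}\bigl(2\xi(1+\xi)^2\bigr)^t .
\]
For $\xi=0.297$ we have $2\xi(1+\xi)^2=0.9992\ldots<1$ and $1/\xi<3.37$, so
there are at most $3.37^k$ terms.

The entries of $H_R(D_L)$ have degree at most one in each of $x$ and $z$, with
integer coefficients of absolute value at most $n^2$. Its determinant can thus
be computed in polynomial time, by interpolation from its values on
$\{0,\dots,n\}^2$. So each term is an integer with polynomially many bits that
can be computed in polynomial time. Between terms, we store only $S$, the
counter and the running sum. The sum also has polynomially many bits, since
\eqref{eq:main} has at most $4^n$ terms.
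\end{proof}

A solution can be constructed within the same bounds. Go through the arcs once,
and delete an arc whenever the answer remains positive without it. The arcs
that survive form a solution.

\section{Discussion}\label{sec:discussion}

We have reduced $k$-IOB to the evaluation of the sum~\eqref{eq:main}, which
yields both $k$-IOB bounds of~\cite{GRWZ} in polynomial space. The argument
depends on the unmatched vertices having few possible children. It does not
replace the other results of~\cite{GRWZ}, on enumerating splitters and on
colorful out-branchings and perfect matchings, where no such structure is
available.

A gap remains between our bound and the randomized bound of~\cite{BKK}. Can
$k$-IOB be solved deterministically in time $\OO^*(2^k)$ and polynomial space?

\end{document}
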